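\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[From total curvature to the isoperimetric inequality]
{From total curvature to the isoperimetric inequality\\ without regularity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C20; Secondary: 52A38, 49Q20.}
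\keywords{Cartan-Hadamard Manifold, Convex Hull, Parallel Hypersurface, Isoperimetric Deficit.}

\begin{abstract}
We give a short proof of the theorem of Ghomi and Spruck that, in a Cartan-Hadamard manifold, the total curvature inequality for convex hypersurfaces implies the Euclidean isoperimetric inequality, with equality only for flat balls. The proof uses neither the regularity theory of perimeter minimizers nor the isoperimetric profile.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a \emph{Cartan-Hadamard manifold} of dimension $n\geq 2$. Thus $M$ is complete and simply connected, and none of its sectional curvatures is positive. Two classical inequalities of $\R^n$ may be formulated in $M$. The first concerns \emph{convex hypersurfaces} $\Gamma$, by which we mean boundaries of compact convex sets with nonempty interior. When $\Gamma$ is $\C^{1,1}$, the product $GK$ of its principal curvatures exists almost everywhere, and the \emph{total curvature inequality} reads
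\begin{equation}\label{eq:GK}
\G(\Gamma):=\int_\Gamma GK\,d\sigma\geq n\omega_n.
\end{equation}
Here $\sigma$ is the $(n-1)$-dimensional Hausdorff measure, and $\omega_n$ is the volume of the unit ball of $\R^n$. The second is the \emph{isoperimetric inequality}
\begin{equation}\label{eq:II}
\per(\Omega)\geq n\omega_n^{1/n}\vol(\Omega)^{(n-1)/n}
\end{equation}
for bounded measurable sets $\Omega$, where $\per$ is the perimeter in the sense of De Giorgi.

\begin{problem}\label{prob}
Suppose that every convex $\C^{1,1}$ hypersurface of $M$ satisfies \eqref{eq:GK}. Does \eqref{eq:II} follow, with equality only for Euclidean balls?
\end{problem}

Kleiner \cite{kleiner} proved \eqref{eq:II} for $n=3$ by this route, and Ghomi and Spruck \cite[Thm.~7.1]{GS} answered Problem \ref{prob} affirmatively for all $n$. They minimize perimeter at fixed volume inside a large ball, apply the interior and obstacle regularity theorems to the minimizer, estimate the curvature of its convex hull, and integrate a differential inequality for the isoperimetric profile. For the equality case they follow the inner parallel hypersurfaces down to a point, using their comparison formula for total curvature.

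The unconditional form of \eqref{eq:II}, or Cartan-Hadamard conjecture, was proved for $n=2$ by Weil \cite{weil} and for $n=4$ by Croke \cite{croke}. Recent preprints establish it for $n\leq 9$ (Chen, Ghomi and Wang \cite{CGW}) and for all $n$ (OpenAI \cite{openai}); see also Agnoletto, Da Silva, Nardulli and Resende \cite{ADNR}. These three works include the equality case, so they also answer Problem \ref{prob} in the dimensions they cover. They too rest on the regularity theory of perimeter minimizers. The last two need in addition a sharp critical Sobolev inequality on hypersurfaces, and cutoffs near the singular set of the minimizer. An approach through integral currents in CAT(0) spaces \cite{openai2} gives the inequality without the equality case.

Here we prove the theorem of Ghomi and Spruck in full (Theorem \ref{thm:main}) with none of these tools. We retain its hypothesis \eqref{eq:GK}, and make no claim about the unconditional conjecture. Apart from standard Riemannian geometry and the area and coarea formulas, we need only the textbook properties of perimeter listed in Section \ref{sec:deficit}.

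The idea is to minimize the difference of the two sides of \eqref{eq:II} among the \emph{subsets} of $\Omega$. There is then no volume constraint, and the minimizer $E$ is compared only with sets obtained by removing a piece of it. We never need to know that $E$ is smooth, since curvature is measured only on the outer parallel hypersurfaces of its convex hull, which are automatically $\C^{1,1}$. In Section \ref{sec:distance} we carry the curvature of these hypersurfaces back to smooth functions which support the hull. Each such function cuts off a small cap. If the cap is centered on $E$, then minimality bounds its mean curvature (Section \ref{sec:deficit}). Otherwise it cannot be strictly convex, or the hull could be made smaller (Section \ref{sec:hull}). These two facts give \eqref{eq:II} in Section \ref{sec:iso}. In the equality case they show that the boundary is umbilic, and hence smooth.

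Several ingredients are borrowed. The use of parallel hypersurfaces of the convex hull of a nonsmooth minimizer is due to Almgren \cite{almgren} in $\R^n$; see also \cite{KM}. Kleiner \cite{kleiner} brought the convex hull argument to Cartan-Hadamard manifolds, and Lemma \ref{lem:hull} is a form of the cutting argument in \cite[Sec.~6]{GS}. Moving a test function by a translation is a common device for viscosity solutions. Lemma \ref{lem:mean} follows the cutting method of Caffarelli and C\'ordoba \cite{CC}, and Lemma \ref{lem:density} is De Giorgi's density estimate. The closing center of mass argument goes back to Reilly \cite{reilly} and Heintze \cite{heintze}. It also ends the rigidity proof in \cite{openai}, where the required Poincar\'e inequality comes from the Sobolev inequality mentioned above.

\section{The Distance Function of a Convex Set}\label{sec:distance}

We use the following consequences of nonpositive curvature \cite{BGS,BH}. The norm of a Jacobi field is a convex function. For each $o\in M$, the map $\exp_o^{-1}$ is a $1$-Lipschitz diffeomorphism, and $\rho:=d(o,\cdot)$ satisfies $\Delta(\rho^2/2)\geq n$. If $K\subset M$ is compact and convex, then $u:=d(K,\cdot)$ is convex, and the nearest point projection $\pi\colon M\to K$ is $1$-Lipschitz. For $x\notin K$, the whole ray from $\pi(x)$ through $x$ projects to $\pi(x)$, and its unit tangent at $x$ is
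$$
\nu(x):=\nabla u(x)=-\exp_x^{-1}\big(\pi(x)\big)/u(x).
$$
This expression is locally Lipschitz. So for $t>0$ the \emph{parallel hypersurface} $\Gamma_t:=\{u=t\}$ is convex and $\C^{1,1}$. By Rademacher's theorem almost every $x\in\Gamma_t$ is a \emph{twice differentiable point}, i.e., $\nu|_{\Gamma_t}$ is differentiable at $x$. There we have the shape operator $\Sh(V):=\nabla_V\nu$, its eigenvalues $0\leq\kappa_1\leq\dots\leq\kappa_{n-1}$, and their average $H$. From now on $t>0$ is small, and $C$ stands for various constants which are independent of $t$ and of the point of $\Gamma_t$.

\begin{lemma}\label{lem:jac}
At twice differentiable points of $\Gamma_t$ where $t\kappa_{n-1}\leq 1$, we have $\Jac(\pi|_{\Gamma_t})\geq\prod_i(1-t\kappa_i)$. Furthermore,
$$
\int_{\Gamma_t}\prod_i(1+\kappa_i)\,d\sigma\leq C.
$$
\end{lemma}

\begin{proof}
Define $F_s\colon\Gamma_t\to M$ by $F_s(x):=\exp_x(s\nu(x))$. For a unit vector $V\in T_x\Gamma_t$, $Y(s):=dF_s(V)$ is the Jacobi field with $Y(0)=V$ and $Y'(0)=\Sh V$. Since $|Y|$ is convex,
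$$
|dF_s(V)|\geq 1+s\langle\Sh V,V\rangle
$$
for all $s\in\R$. By the min-max principle, the ordered singular values of $dF_s$ dominate the ordered eigenvalues of $I+s\Sh$. Thus $\Jac(F_s)\geq\prod_i(1+s\kappa_i)$ whenever the factors are nonnegative. The first claim is the case $s=-t$. Next, $F_1$ maps $\Gamma_t$ bijectively onto $\Gamma_{1+t}$, which is the image of $\Gamma_2$ under the $1$-Lipschitz projection to $\{u\leq 1+t\}$. So by the area formula the integral is at most $\sigma(\Gamma_2)$.
\end{proof}

A smooth function $\psi$, defined near a point $p$ of a closed set $X$, \emph{supports} $X$ at $p$ if $\nabla\psi(p)\neq0$ and $\psi<\psi(p)$ at all other points of $X$ near $p$. The \emph{curvatures} $\lambda_1\leq\dots\leq\lambda_{n-1}$ of $\psi$ are the principal curvatures of its level set at $p$, i.e., the eigenvalues of $\nabla^2\psi/|\nabla\psi|$ on $\nabla\psi(p)^\perp$.

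\begin{lemma}\label{lem:support}
For every twice differentiable point $x\in\Gamma_t$, there is a function which supports $K$ at $p:=\pi(x)$ and has curvatures
$$
\lambda_i\geq(1-Ct)\kappa_i(x)-Ct.
$$
\end{lemma}

\begin{proof}
Take normal coordinates $y=(y',y_n)$ at $x$ whose axes follow the principal directions and $\nu(x)$. Near $x$ the set $\{u\leq t\}$ is given by $y_n\leq-\frac12\sum_{i<n}\kappa_iy_i^2+o(|y'|^2)$. Hence it is supported at $x$ by
$$
\phi(y):=y_n+\frac12\sum_{i<n}(\kappa_i-t)y_i^2.
$$
Let $z$ be the point at distance $1$ from $p$ on the ray from $p$ through $x$, and let $T$ be the map which moves each point near $p$ a distance $t$ towards $z$. Then $T(p)=x$, and $T$ sends points of $K$ into $\{u\leq t\}$. Note that $T(y)$ is smooth in $(t,z,y)$ for $y\neq z$, that $T$ is the identity when $t=0$, and that $(p,z)$ ranges over a compact set of pairs at distance $1$. So at $p$ we have
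$$
1-Ct\leq|dT(V)|\leq1+Ct,\qquad|\nabla dT(V,V)|\leq Ct,
$$
for unit vectors $V$. In particular $T$ is a diffeomorphism near $p$. Thus $\psi:=\phi\circ T$ supports $K$ at $p$, and $\big||\nabla\psi(p)|-1\big|\leq Ct$. If $V\perp\nabla\psi(p)$, then $W:=dT(V)\in T_x\Gamma_t$, and
$$
\nabla^2\psi(V,V)=\nabla^2\phi(W,W)+\big\langle\nu(x),\nabla dT(V,V)\big\rangle\geq\langle\Sh W,W\rangle-Ct.
$$
Since $\Sh\geq0$, the min-max principle gives the claim.
\end{proof}

\section{Minimizers of the Isoperimetric Deficit}\label{sec:deficit}

Let $E\subset M$ be a bounded set of finite perimeter. Its \emph{essential boundary} $\partial^*E$ consists of the points where $E$ has neither density $0$ nor density $1$. The following facts may be found in \cite[Chaps.~12--18]{maggi}, and pass to $M$ through charts.

\begin{enumerate}[(P1)]
\item Perimeter is lower semicontinuous in $L^1$. Subsets of a fixed bounded set with uniformly bounded perimeters form a precompact family in $L^1$, and satisfy $\per\geq c\vol^{(n-1)/n}$ for some $c>0$ depending on that bounded set.
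\item $\per(E)=\sigma(\partial^*E)$. At $\sigma$-almost every point of $\partial^*E$ the dilations of $E$ converge to a half-space, and the divergence theorem holds on $E$ with the outward normals of these half-spaces. If $U$ is open and connected and $\sigma(\partial^*E\cap U)=0$, then $E\cap U$ or $U\setminus E$ has zero volume.
\item Let $D=E\cap U$, where $U$ is open and is bounded, near the closure of $E$, by a regular level set $\{\psi=s\}$ of a smooth function. For almost every $s$, and up to $\sigma$-null sets, $\partial^*D$ consists of $\partial^*E\cap U$ and $E\cap\partial U$, with the outward normals of $E$ and $U$ respectively, while $\partial^*(E\setminus D)$ consists of $\partial^*E\setminus U$ and $E\cap\partial U$.
\end{enumerate}
Thus, setting $a:=\sigma(\partial^*E\cap U)$ and $b:=\sigma(E\cap\partial U)$ in (P3), we have
\begin{equation}\label{eq:cut}
\per(D)=a+b,\qquad\per(E)-\per(E\setminus D)=a-b.
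\end{equation}

The \emph{deficit} of $E$ is
$$
\delta(E):=\per(E)-n\omega_n^{1/n}\vol(E)^{(n-1)/n}.
$$
We call $E$ \emph{inward minimizing} if $\vol(E)>0$ and $\delta(E)\leq\delta(F)$ for all measurable $F\subset E$. Assume that this is the case, and define $r$ by $\vol(E)=\omega_nr^n$. The choice $F=\emptyset$ gives
\begin{equation}\label{eq:upper}
\per(E)\leq n\omega_nr^{n-1}.
\end{equation}
The choice $F=E\setminus D$, for $D\subset E$ with $\vol(D)\to0$, gives
\begin{equation}\label{eq:remove}
\per(E)-\per(E\setminus D)\leq\Big(\frac{n-1}{r}+o(1)\Big)\vol(D).
\end{equation}
Let $X$ be the \emph{support} of $E$, i.e., the compact set of points all of whose neighborhoods meet $E$ in positive volume. After discarding a null set, we may assume that $E\subset X$.

\begin{lemma}\label{lem:mean}
If $\psi$ supports $X$ at $p\in X$, then $\sum_i\lambda_i\leq(n-1)/r$.
\end{lemma}

\begin{proof}
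Let $B$ be a small ball centered at $p$, and set $N:=\nabla\psi/|\nabla\psi|$, $U:=B\cap\{\psi>s\}$, and $D:=E\cap U$. As $s$ increases to $\psi(p)$, the closure of $D$ shrinks to $p$, while $\vol(D)>0$ because $p\in X$. The outward normal of $U$ along $E\cap\partial U$ is $-N$. So for almost every $s$ near $\psi(p)$, the divergence theorem, \eqref{eq:cut} and \eqref{eq:remove} yield
$$
\int_D\dv N\leq a-b\leq\Big(\frac{n-1}{r}+o(1)\Big)\vol(D).
$$
Divide by $\vol(D)$, let $s\to\psi(p)$, and note that $\dv N(p)=\sum_i\lambda_i$.
\end{proof}

\begin{lemma}\label{lem:density}
$E$ has positive lower density at every point $p\in X$.
\end{lemma}

\begin{proof}
Let $U$ be the ball of radius $s$ about $p$, $D:=E\cap U$, and $v(s):=\vol(D)>0$. By the coarea formula, $v'=b$ almost everywhere. So by (P1), \eqref{eq:cut} and \eqref{eq:remove},
$$
c\,v^{(n-1)/n}\leq\per(D)=2b+(a-b)\leq2v'+Cv
$$
for almost all small $s$. Since $v\to0$ as $s\to 0$, the last term may be absorbed on the left. Hence $(v^{1/n})'\geq c/(4n)$, and $v(s)\geq(cs/(4n))^n$ for small $s$.
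\end{proof}

\section{Curvature of the Convex Hull}\label{sec:hull}

Let $E$, $r$ and $X$ be as above, and let $K:=\conv(X)$ be the smallest closed convex set which contains $X$. It is compact, since balls are convex. We apply the notation of Section \ref{sec:distance} to this set.

\begin{lemma}\label{lem:hull}
If $\psi$ supports $K$ at $p\in K\setminus X$, then $\lambda_1\leq0$.
\end{lemma}

\begin{proof}
Suppose that $\lambda_1>0$. Replacing $\psi$ by $e^{L\psi}$ with $L$ large, we may assume that $\nabla^2\psi(p)$ is positive definite. Let $B$ be a closed ball about $p$, so small that $B\cap X=\emptyset$, $\psi$ is convex on $B$, and $\psi<\psi(p)$ on $K\cap\partial B$. Choose $s<\psi(p)$ with $\psi<s$ on $K\cap\partial B$. Define $w\colon K\to\R$ by $w:=\max\{\psi,s\}$ on $K\cap B$, and $w:=s$ elsewhere. Then $w$ is constant near $K\cap\partial B$. So it is continuous, and is locally convex, hence convex, along each geodesic in $K$. Thus $\{w\leq s\}$ is a closed convex set which contains $X$ and omits $p$. This contradicts $p\in\conv(X)$.
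\end{proof}

We now divide $\Gamma_t$ into the \emph{contact part} $\Lambda_t:=\Gamma_t\cap\pi^{-1}(X)$ and its complement. The next result is the main estimate of this work. It does not depend on \eqref{eq:GK}.

\begin{proposition}\label{prop:main}
For small $t>0$,
\begin{enumerate}[\upshape(i)]
\item $\int_{\Gamma_t\setminus\Lambda_t}GK\,d\sigma\leq Ct$;
\item $H\leq1/r+Ct$ almost everywhere on $\Lambda_t$;
\item $\sigma(\Lambda_t)\leq(1+Ct)\,\sigma(\partial^*E\cap\partial K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas \ref{lem:support} and \ref{lem:hull} give $\kappa_1\leq Ct$ almost everywhere on $\Gamma_t\setminus\Lambda_t$. There $GK\leq Ct\prod_i(1+\kappa_i)$, so (i) follows from Lemma \ref{lem:jac}. Lemmas \ref{lem:support} and \ref{lem:mean} give (ii).

By (ii), $0\leq\kappa_i\leq C$ on $\Lambda_t$. So $\Jac(\pi|_{\Gamma_t})\geq1-Ct$ there, by Lemma \ref{lem:jac}. To obtain (iii) from the area formula, it remains to check that $\pi(\Lambda_t)\subset\partial^*E\cap\partial K$, and that $\sigma$-almost every point of this set has at most one preimage in $\Lambda_t$. Let $x\in\Lambda_t$ and $p:=\pi(x)$. The open ball of radius $t$ about $x$ is disjoint from $K$ and has $p$ on its boundary. Thus $p\in\partial K$, and the upper density of $E$ at $p$ is at most $1/2$. By Lemma \ref{lem:density}, $p\in\partial^*E$. If the dilations of $E$ at $p$ converge to a half-space, as they do almost everywhere by (P2), then this ball must be tangent to the half-space from outside. That determines $x$.
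\end{proof}

\section{The Isoperimetric Inequality}\label{sec:iso}

We can now answer Problem \ref{prob}.

\begin{theorem}[Ghomi-Spruck \cite{GS}]\label{thm:main}
Let $M$ be a Cartan-Hadamard manifold in which every convex $\C^{1,1}$ hypersurface satisfies \eqref{eq:GK}. Then every bounded measurable set $\Omega\subset M$ satisfies \eqref{eq:II}. If equality holds and $\vol(\Omega)>0$, then, up to a null set, $\Omega$ is a geodesic ball isometric to a ball in $\R^n$.
\end{theorem}

Let $E$ be any inward minimizing set. Since $GK\leq H^{n-1}$ on $\Gamma_t$, inequality \eqref{eq:GK} and Proposition \ref{prop:main} give
\begin{equation}\label{eq:chain}
n\omega_n\leq\G(\Gamma_t)\leq Ct+\Big(\frac1r+Ct\Big)^{n-1}(1+Ct)\,\sigma(\partial^*E\cap\partial K).
\end{equation}
Letting $t\to0$ and recalling \eqref{eq:upper}, we find that
\begin{equation}\label{eq:equal}
n\omega_nr^{n-1}\leq\sigma(\partial^*E\cap\partial K)\leq\per(E)\leq n\omega_nr^{n-1}.
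\end{equation}
So $\delta(E)=0$. Now suppose that $\delta(\Omega)<0$ for some bounded measurable set $\Omega$. By (P1), $\delta$ attains its infimum over the measurable subsets of $\Omega$ at some set $E$. Then $\delta(E)<0$, so $\vol(E)>0$ and $E$ is inward minimizing. This contradiction proves \eqref{eq:II}.

For the rest of the proof assume that $\delta(\Omega)=0$ and $\vol(\Omega)>0$. By \eqref{eq:II}, $E:=\Omega$ is itself inward minimizing. So \eqref{eq:chain} and \eqref{eq:equal} apply to it.

\begin{lemma}\label{lem:umbilic}
$\Omega$ coincides with $K$ up to a null set, and $\Gamma:=\partial K$ is a smooth hypersurface with $\Sh=I/r$.
\end{lemma}

\begin{proof}
Being a convex set of positive volume, $K$ contains a ball $B$, with center $o$ say \cite[Thm.~1.6]{CG}. Let $(\rho,\theta)$ be polar coordinates about $o$. Since $u$ is convex, $\Gamma_t$ is a graph $\rho=f_t(\theta)$. As $t\to0$, $f_t$ decreases to a function $f$ with $K=\{\rho\leq f(\theta)\}$. By compactness there is $c>0$, independent of $t$ and $x\in\Gamma_t$, such that $y:=\exp_x(\exp_x^{-1}(o)+c\,\nu(x))$ lies in $B$. Convexity gives $\langle\nu(x),\exp_x^{-1}(y)\rangle\leq0$, that is, $\rho\langle\nabla\rho,\nu\rangle\geq c$. Hence the $f_t$ are $\C^{1,1}$ functions with uniformly bounded gradients, and $\Gamma$ is the graph of the Lipschitz function $f$.

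By \eqref{eq:equal}, $\partial^*E$ meets the interior of $K$ in a $\sigma$-null set. So, by (P2), $E$ and $K$ agree up to a null set. Consequently $X=K$ and $\Lambda_t=\Gamma_t$. By Proposition \ref{prop:main} and \eqref{eq:GK}, we now have $H\leq h_t:=1/r+Ct$ almost everywhere on $\Gamma_t$, and
$$
\int_{\Gamma_t}\big(h_t^{n-1}-GK\big)\,d\sigma\leq h_t^{n-1}(1+Ct)\,n\omega_nr^{n-1}-n\omega_n\longrightarrow0.
$$
The integrand is nonnegative. Among nonnegative numbers $\kappa_i$ with average at most $1/r$, only $\kappa_i\equiv1/r$ have product $r^{1-n}$. So by compactness, for each $\e>0$ and all small $t$, the integrand has a positive lower bound independent of $t$ on the set where $|\Sh-I/r|>\e$. Thus the measure of that set tends to $0$. Since $\Sh$ is uniformly bounded, it follows that
\begin{equation}\label{eq:L1}
\int_{\Gamma_t}|\Sh-I/r|\,d\sigma\longrightarrow0.
\end{equation}

In local coordinates for $\theta$, the second fundamental form of a graph $\rho=g(\theta)$ is $-\partial^2g/|\nabla(\rho-g)|$ plus a smooth function of $(\theta,g,\partial g)$. So the condition $\Sh=I/r$ is a system $\partial^2g=\Phi(\theta,g,\partial g)$ with $\Phi$ smooth, which prescribes \emph{all} second derivatives of $g$. Furthermore,
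$$
\big|\partial^2f_t-\Phi(\theta,f_t,\partial f_t)\big|\leq C\,|\Sh-I/r|
$$
almost everywhere. In particular the $f_t$ are bounded in $\C^{1,1}$, and so converge to $f$ in $\C^1$. By \eqref{eq:L1}, $\partial^2f=\Phi(\theta,f,\partial f)$ in the sense of distributions. The right side is continuous, so $f$ is $\C^2$, and by induction it is $\C^\infty$.
\end{proof}

Thus $\sigma(\Gamma)=n\omega_nr^{n-1}$ and $\G(\Gamma)=n\omega_n$. For small $|s|$, the hypersurface $\Gamma_s$ at signed distance $s$ from $\Gamma$ is smooth and has positive principal curvatures. It is convex also for $s<0$. Indeed the signed distance function $\widehat u$ has nonnegative Hessian near $\Gamma$, so $\max\{\widehat u,s\}$ is locally convex, hence convex, on $K$. By \eqref{eq:GK}, then, $\G(\Gamma_s)$ has a minimum at $s=0$. Along the normal geodesics, the shape operator and the area element $J$ of $\Gamma_s$ satisfy $\Sh'=-\Sh^2-R_\nu$ and $J'=\tr(\Sh)J$, where $R_\nu:=R(\cdot,\nu)\nu$. Hence $(J\det\Sh)'=-\tr(\Sh^{-1}R_\nu)\,J\det\Sh$, and
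$$
0=\frac{d}{ds}\Big|_{s=0}\G(\Gamma_s)=-r^{2-n}\int_\Gamma\Ric(\nu,\nu)\,d\sigma.
$$
Since $\Ric\leq0$, we conclude that $\Ric(\nu,\nu)\equiv0$ on $\Gamma$.

By \eqref{eq:II}, no bounded set with the volume of $K$ has smaller perimeter. So the second variation formula for volume preserving deformations \cite{BCE} gives
\begin{equation}\label{eq:stable}
\int_\Gamma|\nabla_\Gamma\xi|^2\,d\sigma\geq\int_\Gamma\big(|\Sh|^2+\Ric(\nu,\nu)\big)\xi^2\,d\sigma=\frac{n-1}{r^2}\int_\Gamma\xi^2\,d\sigma
\end{equation}
for all smooth $\xi\colon\Gamma\to\R$ with mean zero. Now choose $o\in M$ to minimize $\int_\Gamma d^2(o,\cdot)\,d\sigma$, and set $\rho:=d(o,\cdot)$. Then $\int_\Gamma\exp_o^{-1}d\sigma=0$, so the normal coordinates $\xi_1,\dots,\xi_n$ centered at $o$ have mean zero on $\Gamma$. We have $\sum_i\xi_i^2=\rho^2$, and $\sum_i|\nabla_\Gamma\xi_i|^2\leq n-1$ because $\exp_o^{-1}$ is $1$-Lipschitz. Summing \eqref{eq:stable} over these functions yields $\int_\Gamma\rho^2d\sigma\leq r^2\sigma(\Gamma)$. Therefore
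$$
n\vol(K)\leq\int_K\Delta\frac{\rho^2}{2}\leq\int_\Gamma\rho\,d\sigma\leq\Big(\sigma(\Gamma)\int_\Gamma\rho^2d\sigma\Big)^{1/2}\leq r\,\sigma(\Gamma)=n\vol(K).
$$
Equality throughout forces $\rho\equiv r$ on $\Gamma$, so $K$ is the ball of radius $r$ about $o$. Finally, $\exp_o$ maps the Euclidean ball of radius $r$ onto $K$ without shortening any tangent vector, and both balls have volume $\omega_nr^n$. Hence this map is an isometry, and Theorem \ref{thm:main} is proved. \qed

\end{document}
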